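\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{tikz-cd}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\C}{\mathscr{C}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\sM}{\mathrm{s}\mathscr{M}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\kS}{\mathfrak{S}}
\newcommand{\ksS}{s\mathfrak{S}}
\newcommand{\kSeg}{\mathfrak{S}\mathrm{eg}}
\newcommand{\kCSS}{\mathfrak{CSS}}
\newcommand{\set}{\mathscr{S}\mathrm{et}}
\newcommand{\sSet}{\mathrm{s}\set}
\newcommand{\ssSet}{\mathrm{ss}\set}
\newcommand{\Kan}{\underline{\mathscr{K}\mathrm{an}}}
\newcommand{\Ree}{\underline{\mathscr{R}\mathrm{ee}}}
\newcommand{\Seg}{\underline{\mathscr{S}\mathrm{eg}}}
\newcommand{\CSS}{\underline{\mathscr{CSS}}}
\newcommand{\Fib}{\mathcal{F}\mathrm{ib}}
\newcommand{\LFib}{\mathcal{L}\Fib}
\newcommand{\ReeLFib}{\mathcal{R}\mathrm{ee}\LFib}
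\newcommand{\coCart}{\mathrm{co}\mathcal{C}\mathrm{art}}
\newcommand{\SegcoCart}{\mathcal{S}\mathrm{eg}\coCart}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\heq}{\mathrm{heq}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{maintheorem}{Theorem \ref{the:four}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}

\title{A Short Route to the Higher Category of Higher Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rasekh showed that {\it left fibrations}, {\it Reedy left fibrations}, {\it Segal coCartesian fibrations} and {\it coCartesian fibrations} are strictly classified by complete Segal spaces, which model the higher categories of spaces, simplicial spaces, Segal spaces and complete Segal spaces. We give a single short proof of the four statements. Its main step turns a fibration over a simplex into a chain of maps by solving one lifting problem for each arrow. It needs no minimal fibrations, no covariant model structure and no straightening theorem. Representability of the universal fibrations follows directly.
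\end{abstract}

\maketitle

\section{Introduction}

\subsection{Two Descriptions of One Higher Category}
Kan complexes form a Kan enriched category, and so do complete Segal spaces. This description displays the mapping spaces. It is less useful for writing down functors, which in higher category theory respect composition only up to coherent homotopy. A second description starts from the opposite end and declares a simplex to be a fibration over that simplex. Functors into the resulting object are then fibrations by definition. What must be proved is that this object is a higher category, and that it agrees with the first one.

For complete Segal spaces this is the main result of Rasekh \cite[Theorems 3.13, 4.20 and 4.24]{Ras}. We give an elementary proof of it, in the following form. Here $N_\Delta$ is the nerve of a Kan enriched category, regarded as a simplicial space.

\begin{maintheorem}
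There are complete Segal spaces $\kS$, $\ksS$, $\kSeg$, $\kCSS$ with natural bijections
\begin{align*}
\LFib&\cong\Hom(-,\kS), & \ReeLFib&\cong\Hom(-,\ksS),\\
\SegcoCart&\cong\Hom(-,\kSeg), & \coCart&\cong\Hom(-,\kCSS).
\end{align*}
They receive complete Segal space equivalences from $N_\Delta\Kan$, $N_\Delta\Ree$, $N_\Delta\Seg$, $N_\Delta\CSS$, the nerves of the categories of small Kan complexes, Reedy fibrant simplicial spaces, Segal spaces and complete Segal spaces. The inclusions $\kCSS\hookrightarrow\kSeg\hookrightarrow\ksS$ are fully faithful.
\end{maintheorem}

\subsection{Earlier Proofs}
The proof in \cite{Ras} extends fibrations along all trivial cofibrations of the complete Segal space model structure. For this it develops minimal Reedy fibrations and invokes the invariance of the covariant model structure under such maps \cite{RasY,RasC}. Mapping spaces are then computed using minimal fibrations again, together with a straightening theorem over $[1]$.

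Two other arguments treat the case of spaces. Kazhdan and Varshavsky \cite[Theorem 2.2.11]{KV} compare the classifier with auxiliary classifiers for chains of maps, by means of iterated cylinders and a theory of quasifibrations of simplicial spaces. Cavallo, Riehl and Sattler \cite{CRS} make such a comparison for simplicial objects in any $\infty$-topos, a generality we do not attempt. They construct two right Quillen functors between covariant model structures, and show that these are inverse up to equivalence by a study of left anodyne maps between weights.

In other settings, classifiers have been constructed by Cisinski \cite{Cis} and Cisinski--Nguyen \cite{CN} for quasi-categories, and by Gratzer, Weinberger and Buchholtz \cite{GWB} in simplicial type theory. Sattler and W\"arn \cite{SW} give a model-independent construction of the universal coCartesian fibration that takes straightening for left fibrations as an input.

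\subsection{Comparison via Lifting}
We write down a map $\rho$ from the nerve to the classifier and test it against the inclusions $\partial\Delta[l]\subseteq\Delta[l]$. This asks us to replace a fibration over a simplex by a chain of maps, with the objects of the chain and its restriction to $\partial\Delta[l]$ given in advance. The key observation is that, if we work from the last vertex to the first, each new arrow and its comparison with the fibration together form a section of one trivial fibration (Proposition \ref{prop:key}). Such sections always extend.

Consequently we need no inverse construction, no classifier for chains, no anodyne maps and no model structure for left fibrations. The argument is also insensitive to the nature of the fibers, so it proves the four cases at once.

The remaining ingredients are known, and we include their proofs. The classifier is a Hofmann--Streicher universe \cite{HS}. Lemma \ref{lem:extension} is Voevodsky's equivalence extension property, with the proof of \cite{KL,Shu}. Using it to obtain fibrancy without minimal fibrations is an idea from \cite{CCHM,Sat}. The map $\rho$ comes from an enriched form of Lurie's relative nerve \cite[Section 3.2.5]{Lur}, \cite{HM}. That construction is also used to avoid fibrant replacement in \cite{CRS}, following \cite{WL}. Finally, the plan of computing the simplices first and deducing the Segal and completeness conditions afterwards is that of \cite{KV,CRS}.

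Sections \ref{sec:tools}--\ref{sec:four} contain the whole proof, and Section \ref{sec:universal} adds the representability of the universal fibrations. The translation into quasi-categories at the end of \cite{Ras} is a separate matter, which we do not revisit.

\subsection{Conventions and Notation}
Fix an inaccessible cardinal $\kappa$, and let $\set^{\mathrm{sm}}$ be the category of sets in $V_\kappa$. A presheaf is {\it small} if it takes values in $\set^{\mathrm{sm}}$. A map of presheaves is {\it small} if the preimage of each element has cardinality less than $\kappa$. Our model categories consist of all presheaves, small or not.

A {\it space} is a simplicial set, and is also regarded as a constant simplicial space. We write $F[n]$ for the discrete simplicial space represented by $[n]$, so that $\Hom(F[n]\times T,X)=\Hom(T,X_n)$ for every space $T$. The object $F[n]\times\Delta[l]$ is called $\Delta[n,l]$ in \cite{Ras}. All homotopies are parametrized by the space $\Delta[1]$. For a map $E\to B$ and $A\subseteq B$ we put $E|_A=E\times_BA$.

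\section{Background \& Tools}\label{sec:tools}
We first list the standard results that we use. We then define the classifier and prove two lemmas, which produce extensions and homotopies of maps into it.

\subsection{Simplicial Objects}
Let $\M$ be either $\sSet$ with the Kan model structure or $\ssSet$ with the Reedy model structure. In the second case we index the levels of an object of $\M$ by $k$, and regard spaces as objects of $\M$ that are constant in $k$. Let $\sM$ be the category of simplicial objects $E=(E_n)$ in $\M$, with its Reedy model structure. The base $X$ of a fibration will be a simplicial space, regarded as an object of $\sM$ through the spaces $X_n\in\M$.

The proof of the main theorem uses basic model category theory and the following four facts.

\begin{enumerate}
\item[(F1)] \cite[Chapter 15]{Hir}. The model categories $\M$ and $\sM$ are proper and simplicial. Their cofibrations are the monomorphisms and their weak equivalences are level-wise. Fibrations are in particular level-wise Kan fibrations, and they are detected by lifting against maps with representable codomain. For simplicial spaces these maps are
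\begin{equation}\label{eq:horn}
F[n]\times\Lambda[l]_j\ \cup\ \partial F[n]\times\Delta[l]\ \subseteq\ F[n]\times\Delta[l],\qquad l\geq1.
\end{equation}
For a simplicial set $J$ put $\{J,E\}=\lim_{\Delta[m]\to J}E_m$. If $I\subseteq J$ and $E\to X$ is a (trivial) Reedy fibration, then $\{J,E\}\to\{I,E\}\times_{\{I,X\}}\{J,X\}$ is a (trivial) fibration.

\item[(F2)] A map between Kan fibrations over a space $T$ is a weak equivalence if and only if it is one on the fiber over each vertex. It suffices to check one vertex in each component of $T$. (This is the long exact sequence of a fibration.) We apply this level-wise in $\M$ and $\sM$. In particular, weak equivalences between fibrations over a common base are stable under base change.

\item[(F3)] \cite[Proposition 4.1]{DI}. A map $g\colon Y\to Z$ of Kan complexes is a weak equivalence if, for all $l\geq0$ and all $y\colon\partial\Delta[l]\to Y$ and $z\colon\Delta[l]\to Z$ with $gy=z|_{\partial\Delta[l]}$, there is an extension $\bar y\colon\Delta[l]\to Y$ of $y$ such that $g\bar y$ is homotopic to $z$ relative to $\partial\Delta[l]$.

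\item[(F4)] \cite[Section 5 and Theorem 7.7]{Rez}. A Segal space $W$ has a homotopy category $\Ho W$, in which vertices from the same component of $W_0$ are isomorphic. The edges invertible in $\Ho W$ span a union of components $W_\heq\subseteq W_1$. A map of Segal spaces is an equivalence in the complete Segal space model structure if it is a weak equivalence on mapping spaces and essentially surjective on homotopy categories.
\end{enumerate}

Here a {\it Segal space} is a Reedy fibrant simplicial space whose {\it Segal maps} $W_n\to W_1\times_{W_0}\cdots\times_{W_0}W_1$ are weak equivalences for $n\geq 2$. Its {\it mapping spaces} are the fibers of $W_1\to W_0\times W_0$. It is {\it complete} if $s_0\colon W_0\to W_\heq$ is a weak equivalence. By \cite[Proposition 10.1]{RezC} one may equally ask this of the {\it completeness map} $W_0\to W_3\times_{W_1\times W_1}(W_0\times W_0)$, formed using the edges $02$ and $13$.

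\subsection{Fibrations and their Classifier}
Fix a full simplicial subcategory $\C$ of the category of small fibrant objects of $\M$, closed under weak equivalence among such objects. Given $E\to X$ and a vertex $x$ of $X_n$, write $E(x)=E_n\times_{X_n}\{x\}\in\M$.

\begin{definition}\label{def:left}
Let $X$ be a simplicial space. A fibration $E\to X$ in $\sM$ is a {\it left fibration} if the initial vertex map
\begin{equation}\label{eq:left}
E_n\to X_n\times_{X_0}E_0
\end{equation}
is a weak equivalence, and hence a trivial fibration, for all $n$. It is a {\it $\C$-fibration} if in addition it is small and $E(x)$ is isomorphic to an object of $\C$ for every vertex $x$ of $X_0$.
\end{definition}

For $\M=\sSet$ these are the left fibrations of \cite{Ras}, and for $\M=\ssSet$ they are the Reedy left fibrations.

\begin{notation}\label{not:faces}
If $E$ lies over $F[n]\times T$ for a space $T$, then $E_m=\coprod_{\sigma\colon[m]\to[n]}E(\sigma)$ with $E(\sigma)\in\M_{/T}$. We name $\sigma$ by its list of values. If $E$ is a left fibration, then $E(\sigma)\to E(\sigma(0))$ is a trivial fibration. Moreover, by (F1), the maps $E(\sigma)\to T$ and
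\begin{equation}\label{eq:cone}
E(i,\dots,n)\to E(i)\times_TE(i+1,\dots,n),\qquad i<n,
\end{equation}
are fibrations.
\end{notation}

Objects of $\sM$ over $X$ amount to presheaves on the category of elements $\int X$ of $X\in\sM$. As in \cite{Ras}, the set $\Fib_\C(X)$ of $\C$-fibrations over $X$ means the set of functors $(\int X)^{op}\to\set^{\mathrm{sm}}$ whose associated map is a $\C$-fibration. Base change is then precomposition, which is strictly functorial. Define a simplicial space $\U=\U_\C$ by
\[
\U_{nl}=\Fib_\C(F[n]\times\Delta[l]).
\]

\begin{lemma}\label{lem:classify}
There is a natural bijection $\Fib_\C\cong\Hom(-,\U)$.
\end{lemma}

\begin{proof}
Since $\int$ preserves colimits, a presheaf on $\int X$ is a compatible family of presheaves, one for each bisimplex $F[n]\times\Delta[l]\to X$. It remains to see that $E\to X$ is a $\C$-fibration if and only if its pullbacks to the bisimplices are. For being a fibration this follows from (F1), because a map from a representable to $X$ factors through a bisimplex. The map \eqref{eq:left} is then a map of fibrations over $X_n$, so (F2) tests it over the vertices $F[n]\to X$ of $X_n$. The remaining two conditions concern one element of $X$ at a time.
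\end{proof}

\subsection{Extensions and Homotopies}
In both of the following lemmas, $i\colon A\subseteq B$ is an inclusion of simplicial spaces.

\begin{lemma}\label{lem:extension}
Let $e\colon A\to\U$ classify $E$. If there are a $\C$-fibration $Y\to B$ and a weak equivalence $w\colon E\to Y|_A$ over $A$, then $e$ extends to $B$.
\end{lemma}

\begin{proof}
Let $i_*$ be right adjoint to restriction and put $\bar E=Y\times_{i_*(Y|_A)}i_*E$. Thus a map $Z\to\bar E$ over $B$ is a map $Z\to Y$ over $B$ together with a lift of $Z|_A\to Y|_A$ through $w$. Taking $Z$ representable shows that $\bar E\to B$ is small and that $\bar E|_A\cong E$.

We claim that $\bar E\to B$ is a fibration and $\bar E\to Y$ is a weak equivalence. This claim concerns arbitrary fibrations $E$ and $Y$, and the construction is compatible with composition in $w$. By factoring $w$ we therefore reduce to two cases.

Suppose $w$ is a trivial fibration. Lifting a monomorphism $Z'\subseteq Z$ against $\bar E\to Y$ is the same as lifting $Z'|_A\subseteq Z|_A$ against $w$. So $\bar E\to Y$ is a trivial fibration.

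Suppose $w$ is a trivial cofibration, so that $\bar E\subseteq Y$. Since $E$ and $Y|_A$ are fibrant over $A$, there is a strong deformation retraction of $Y|_A$ onto $E$ over $A$. Combine it with the constant homotopy on $\bar E$ and the identity of $Y$ to get a map
\[
Y\times\{0\}\ \cup\ (Y|_A\cup\bar E)\times\Delta[1]\longrightarrow Y.
\]
As $Y\to B$ is a fibration, this extends to a homotopy $Y\times\Delta[1]\to Y$ over $B$. Its end sends $Y|_A$ into $E$, and therefore sends $Y$ into $\bar E$. So $\bar E$ is a deformation retract of $Y$ over $B$, which proves the claim.

By (F2), $\bar E$ inherits from $Y$ the property of being a $\C$-fibration. Identify the preimage in $\bar E$ of each element of $B$ with a set in $\set^{\mathrm{sm}}$, using the sets specified by $e$ for the elements of $A$. The resulting element of $\Fib_\C(B)$ extends $e$.
\end{proof}

\begin{lemma}\label{lem:homotopy}
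Let $e,e'\colon B\to\U$ agree on $A$ and classify $E,E'$. Suppose there are weak equivalences $E\leftarrow Z\to E'$ over $B$ that restrict over $A$ to the same weak equivalence $Z|_A\to E|_A=E'|_A$. Then $e$ and $e'$ are homotopic relative to $A$.
\end{lemma}

\begin{proof}
By left properness we may replace $Z$ with $Z\amalg_{Z|_A}E|_A$. Hence $E$ and $E'$ are weakly equivalent in the model category of objects under $E|_A$ and over $B$. Both are fibrant and cofibrant there, so there is a weak equivalence $w\colon E\to E'$ over $B$ that is the identity over $A$.

Let $D=B\times\partial\Delta[1]\cup A\times\Delta[1]$. The maps $e$, $e'$ and the constant homotopy on $A$ define a map $D\to\U$. The fibration it classifies maps to $(E'\times\Delta[1])|_D$, by $w$ over $B\times\{0\}$ and by the identity elsewhere. This is a weak equivalence by (F2). By Lemma \ref{lem:extension}, the map $D\to\U$ extends to $B\times\Delta[1]$.
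\end{proof}

\section{The Complete Segal Space of Fibrations}\label{sec:main}
In this section we show that $\U$ is a complete Segal space equivalent to the nerve of $\C$. We begin with fibrancy.

\begin{proposition}\label{prop:reedy}
The simplicial space $\U$ is Reedy fibrant.
\end{proposition}

\begin{proof}
Let $A$ be the domain of \eqref{eq:horn} and let $A\to\U$ classify $E$. Put $A'=F[n]\times\{j\}$ and $E'=E|_{A'}$. Horns and simplices are contractible, so $A'\subseteq A$ is a weak equivalence. By right properness $E'\subseteq E$ is a trivial cofibration. Lifting it against the fibration $E'\to F[n]$ gives a retraction $E\to E'$ over $F[n]$. Together with the projection to $\Delta[l]$, this defines a map $E\to(E'\times\Delta[l])|_A$ of fibrations over $A$. It is the identity over $A'$, and so a weak equivalence by (F2). Now apply Lemma \ref{lem:extension} with $Y=E'\times\Delta[l]$.
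\end{proof}

Next we construct the comparison map. The nerve $N=N_\Delta\C$ is the simplicial space
\[
N_n=\coprod_{K_0,\dots,K_n\in\C}\Map(K_0,K_1)\times\cdots\times\Map(K_{n-1},K_n).
\]
For an element $f=(f_1,\dots,f_n)$ and $i\leq j$, let $f_{i,j}\in\Map(K_i,K_j)$ denote the composite. Let $P_n\in\M$ be the object of tuples $(f;x_0,\dots,x_n)$ with
\[
f\in N_n,\qquad x_i\in K_i^{\Delta[i]},\qquad x_i|_{\Delta[i-1]}=f_ix_{i-1}\quad(1\leq i\leq n),
\]
where $\Delta[i-1]\subseteq\Delta[i]$ is the face spanned by $0,\dots,i-1$. For example, $P_1$ is the family of mapping path objects. An operator $\theta\colon[m]\to[n]$ sends $(f;x)$ to $(\theta^*f;y)$, where $y_j$ is the restriction of $x_{\theta(j)}$ along $\theta\colon\Delta[j]\to\Delta[\theta(j)]$. This defines a map $P\to N$ in $\sM$.

Let $L\subseteq P$ be the subobject on which all $x_i$ are constant. An element of $L_n$ is just a pair $(f;x_0)$ with $x_0\in K_0$, and $\theta^*(f;x_0)=(\theta^*f;f_{0,\theta(0)}x_0)$.

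\begin{lemma}\label{lem:paths}
The map $P\to N$ is a $\C$-fibration. For every $b\colon B\to N$, the inclusion $b^*L\subseteq b^*P$ is a weak equivalence.
\end{lemma}

\begin{proof}
The map is small and $P(K)=K$. For the other conditions we work over one summand of $N_n$ at a time.

For nonempty $I\subseteq[n]$ let $\Delta^I\subseteq\Delta[n]$ be the face it spans, and put $x_I=x_{\max I}|_{\Delta^I}$. This identifies the elements of $P_n$ over $f$ with the families $x_I\in K_{\max I}^{\Delta^I}$ satisfying $x_J|_{\Delta^I}=f_{\max I,\max J}\,x_I$ for $I\subseteq J$. The relative matching object consists of the same families with $I=[n]$ omitted. For such a family the maps $f_{\max I,n}\,x_I$ glue to an element of $K_n^{\partial\Delta[n]}$, and the missing datum $x_{[n]}$ is a filler of it. So the relative matching map is a pullback of the fibration $K_n^{\Delta[n]}\to K_n^{\partial\Delta[n]}$, and $P\to N$ is a Reedy fibration.

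For $n\geq1$, the map $P_n\to N_n\times_{N_{n-1}}P_{n-1}$ that forgets $x_n$ is a pullback of the trivial fibration $K_n^{\Delta[n]}\to K_n^{\Delta[n-1]}$. By induction $P_n\to N_n\times_{N_0}P_0$ is a trivial fibration, so $P\to N$ is a left fibration. The inclusion $L_n\subseteq P_n$ is a section of this trivial fibration over $N_n$, and remains one after any base change.
\end{proof}

Fix a map $\rho\colon N\to\U$ classifying $P$. We examine it first on objects and then on chains of morphisms.

\begin{lemma}\label{lem:objects}
Every component of $\U_0$ contains a vertex $\rho K$ with $K\in\C$.
\end{lemma}

\begin{proof}
A vertex of $\U_0$ is a $\C$-fibration $E\to F[0]$. Choose $K\in\C$ isomorphic to $E_0$, and let $b\colon F[0]\to N$ be the corresponding vertex. Then $b^*L$ is the constant simplicial object on $K$. The degeneracies $E_0\to E_n$ are sections of the maps \eqref{eq:left}, so they define a weak equivalence $b^*L\to E$. Apply Lemma \ref{lem:homotopy} to $b^*P\leftarrow b^*L\to E$, with $A=\emptyset$.
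\end{proof}

Write $\U(K_0,\dots,K_n)$ for the fiber of $\U_n\to\U_0^{n+1}$ over $(\rho K_0,\dots,\rho K_n)$. It is a Kan complex by Proposition \ref{prop:reedy}. We now come to the main step.

\begin{proposition}\label{prop:key}
For $n\geq1$ and $K_0,\dots,K_n\in\C$, the map
\[
\rho\colon\Map(K_0,K_1)\times\cdots\times\Map(K_{n-1},K_n)\to\U(K_0,\dots,K_n)
\]
is a weak equivalence.
\end{proposition}

\begin{proof}
We verify (F3). Put $S=\partial\Delta[l]$, $T=\Delta[l]$ and
\[
A=F[n]\times S\ \cup\ \{0,\dots,n\}\times T\ \subseteq\ B=F[n]\times T.
\]
We are given $a\colon A\to N$, constant at $K_i$ on $\{i\}\times T$, and $e\colon B\to\U$ with $e|_A=\rho a$. We need an extension $b\colon B\to N$ of $a$ with $\rho b$ homotopic to $e$ relative to $A$. Let $e$ classify $E$, so that $E|_A=a^*P$ and $E(i)=K_i\times T$. It suffices to find $b$ together with a weak equivalence $u\colon b^*L\to E$ over $B$ that extends the inclusion $a^*L\subseteq a^*P$. Indeed, Lemmas \ref{lem:paths} and \ref{lem:homotopy} then apply to $b^*P\leftarrow b^*L\to E$.

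Let us unwind such a pair $(b,u)$. The map $b$ is a chain of maps $f_i\colon E(i-1)\to E(i)$ over $T$. We have $(b^*L)(\sigma)=E(\sigma(0))$, and simplicial operators act by composites of the $f_i$. Each $\sigma$ with $\sigma(0)=i$ factors uniquely through the face $(i,\dots,n)$, and the corresponding operator of $b^*L$ is the identity. So the component $u_\sigma$ must have the form
\[
E(i)\xrightarrow{\ u_i\ }E(i,\dots,n)\longrightarrow E(\sigma).
\]
These components commute with the simplicial operators exactly when the ladder
\begin{equation}\label{eq:ladder}
\begin{tikzcd}
E(0)\arrow[r,"f_1"]\arrow[d,"u_0"']&E(1)\arrow[r,"f_2"]\arrow[d,"u_1"']&\cdots\arrow[r,"f_n"]&E(n)\arrow[d,"u_n"]\\
E(0,\dots,n)\arrow[r,"d_0"]&E(1,\dots,n)\arrow[r,"d_0"]&\cdots\arrow[r,"d_0"]&E(n)
\end{tikzcd}
\end{equation}
commutes in $\M_{/T}$. Over $\{i\}\times T$ the simplicial object $b^*L$ is constant, so a map out of it is determined in degree $0$. Hence $u$ is the required map there exactly when $u_i$ is a section of $E(i,\dots,n)\to E(i)$. In that case every $u_\sigma$ is a section of a trivial fibration, and $u$ is automatically a weak equivalence.

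The data over $F[n]\times S$ give such a ladder of sections over $S$, and we have to extend it over $T$. Start with $u_n=\id$. Suppose $u_{i+1}$ has been extended, and form the pullback
\[
\begin{tikzcd}[column sep=large]
Q\arrow[r]\arrow[d,twoheadrightarrow]&E(i,\dots,n)\arrow[d,twoheadrightarrow]\\
E(i)\times_TE(i+1)\arrow[r,"\id\times u_{i+1}"]&E(i)\times_TE(i+1,\dots,n).
\end{tikzcd}
\]
The right map is the fibration \eqref{eq:cone}, so $Q\to E(i)$ is a fibration. The bottom map is a section of a trivial fibration, so the top map is a weak equivalence by right properness. Since $E(i,\dots,n)\to E(i)$ is a weak equivalence, $Q\to E(i)$ is a trivial fibration.

A section of $Q\to E(i)$ is precisely a section $u_i$ together with a map $f_{i+1}$ such that $d_0u_i=u_{i+1}f_{i+1}$. The section given on $K_i\times S$ extends to $K_i\times T=E(i)$, which completes the induction.
\end{proof}

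\begin{remark}
The object $b^*L$, the object $b^*P$ and the bottom row of \eqref{eq:ladder} are analogues of the functors $h_!$, $r^*$ and $h^*$ of Heuts and Moerdijk \cite{HM}. The first also corresponds to the discrete iterated cylinder of \cite{KV}. The bottom row is already a chain that models $E$, but it has neither the prescribed objects nor the prescribed restriction to $S$. The lifts through $Q$ correct both at once, which is why no inverse to $\rho$ has to be constructed.
\end{remark}

\begin{theorem}\label{the:general}
The simplicial space $\U_\C$ is a complete Segal space, and $\rho\colon N_\Delta\C\to\U_\C$ is an equivalence in the complete Segal space model structure.
\end{theorem}

\begin{proof}
{\it The Segal condition.} By Proposition \ref{prop:reedy}, the $n$th Segal map of $\U$ is a map of Kan fibrations over $\U_0^{n+1}$. By (F2) and Lemma \ref{lem:objects}, it suffices to consider the maps of fibers
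\[
\U(K_0,\dots,K_n)\to\U(K_0,K_1)\times\cdots\times\U(K_{n-1},K_n).
\]
Both sides receive compatible weak equivalences from $\prod_i\Map(K_{i-1},K_i)$ by Proposition \ref{prop:key}. So $\U$ is a Segal space.

{\it Completeness.} Put $T=\U_\heq$. Let $e\colon F[1]\times T\to\U$ correspond to the inclusion $T\subseteq\U_1$, and let it classify $E$. We first show that $E(0,1)\to E(1)$ is a weak equivalence.

Since $\U_1\to\U_0^2$ is a Kan fibration, Lemma \ref{lem:objects} and Proposition \ref{prop:key} show that each component of $T$ contains a vertex $\rho f$, for some $f\colon K_0\to K_1$ in $\C$. The functor $\pi_0\C\to\Ho\U$ induced by $\rho$ is fully faithful by Proposition \ref{prop:key}, so $f$ is a homotopy equivalence. Over $\rho f$ our map is $P(f)\to K_1$, whose composite with the weak equivalence $K_0=L(f)\subseteq P(f)$ is $f$. By (F2), $E(0,1)\to E(1)$ is a weak equivalence.

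Let $Z=F[1]\times E(0,1)$, so that $Z(\sigma)=E(0,1)$ for all $\sigma$. The operators $\sigma^*\colon E(0,1)\to E(\sigma)$ define a map $Z\to E$ over $F[1]\times T$. Each is a weak equivalence, because its composite to $E(\sigma(0))$ is one, whether $\sigma(0)$ is $0$ or $1$. Let $z$ be the endomorphism of $F[1]\times T$ induced by the constant map $[1]\to[1]$ at $0$. Then $z^*Z=Z$, and the components of $Z\to z^*E$ are among the same operators. So Lemma \ref{lem:homotopy} gives a homotopy from $e$ to $ez$.

In other words, the inclusion $T\subseteq\U_1$ is homotopic to $s_0d_1$. This homotopy stays in $T$, which is a union of components. As $d_1s_0=\id$, the map $s_0\colon\U_0\to T$ is a homotopy equivalence.

{\it The equivalence.} Choose a Reedy trivial cofibration $N\to\hat N$ with $\hat N$ Reedy fibrant, and extend $\rho$ to $\hat\rho\colon\hat N\to\U$. The space $N_0$ is discrete and $N_1\to N_0^2$ is a Kan fibration. So the fiber products in the Segal maps and in the mapping spaces of $N$ are homotopy pullbacks. Hence $\hat N$ is a Segal space, and $\Map(K,K')\to\Map_{\hat N}(K,K')$ is a weak equivalence for $K,K'\in\C$.

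By Proposition \ref{prop:key}, $\hat\rho$ is a weak equivalence on these mapping spaces. The objects of $\C$ meet every component of $\hat N_0$, so by (F2) it is a weak equivalence on all mapping spaces. It is essentially surjective by Lemma \ref{lem:objects}. We conclude by (F4).
\end{proof}

\section{The Four Complete Segal Spaces}\label{sec:four}
It remains to choose $\C$. For this we check that the conditions defining (Segal) coCartesian fibrations are conditions on fibers.

Let $\M=\ssSet$. A Reedy left fibration $E\to X$ is a {\it Segal coCartesian fibration} if, for every $n$, the Segal maps of the simplicial space $E_n\in\M$ are weak equivalences. It is a {\it coCartesian fibration} if the completeness map of every $E_n$ is a weak equivalence as well \cite{RasC,Ras}.\footnote{Both conditions are imposed in the fiber direction $k$. In the displayed completeness condition of \cite[Definition 4.3]{Ras} the two indices appear interchanged; compare \cite[Remark 4.4]{Ras}.}

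\begin{lemma}\label{lem:fiberwise}
A Reedy left fibration $E\to X$ is Segal coCartesian if and only if $E(x)$ is a Segal space for every vertex $x$ of $X_0$. It is coCartesian if and only if every such $E(x)$ is a complete Segal space.
\end{lemma}

\begin{proof}
We form the limits $\{J,-\}$ in the direction $k$. The Segal and completeness maps have the form $\{J',-\}\to\{J,-\}$ for a map $J\to J'$ of connected simplicial sets. For the Segal maps it is the inclusion of the spine in $\Delta[k]$. For the completeness map, $J'=\Delta[0]$ and $J$ is $\Delta[3]$ with each of the edges $02$ and $13$ collapsed to a point.

For connected $J$ we have $\{J,X_n\}=X_n$, so $\{J,E_n\}\to X_n$ is a Kan fibration by (F1). Its fiber over a vertex $y$ is $\{J,E(y)\}$. If $x$ is the initial vertex of $y$, then $E(y)\to E(x)$ is a trivial fibration, and hence so is $\{J,E(y)\}\to\{J,E(x)\}$. By (F2), the map $\{J',E_n\}\to\{J,E_n\}$ is therefore a weak equivalence for all $n$ if and only if $\{J',E(x)\}\to\{J,E(x)\}$ is one for all $x$.
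\end{proof}

Let $\Kan$, $\Ree$, $\Seg$, $\CSS$ be the Kan enriched categories of small Kan complexes, Reedy fibrant simplicial spaces, Segal spaces and complete Segal spaces. Each is closed under weak equivalence among the small fibrant objects, so we may define
\[
\kS=\U_{\Kan},\qquad\ksS=\U_{\Ree},\qquad\kSeg=\U_{\Seg},\qquad\kCSS=\U_{\CSS}.
\]
Write $\LFib$, $\ReeLFib$, $\SegcoCart$, $\coCart$ for the functors of small left, Reedy left, Segal coCartesian and coCartesian fibrations, encoded as presheaves on categories of elements as before.

\begin{theorem}\label{the:four}
The simplicial spaces $\kS$, $\ksS$, $\kSeg$, $\kCSS$ are complete Segal spaces and represent the functors $\LFib$, $\ReeLFib$, $\SegcoCart$, $\coCart$, respectively. The maps
\[
N_\Delta\Kan\to\kS,\qquad N_\Delta\Ree\to\ksS,\qquad N_\Delta\Seg\to\kSeg,\qquad N_\Delta\CSS\to\kCSS
\]
are complete Segal space equivalences, and the inclusions $\kCSS\hookrightarrow\kSeg\hookrightarrow\ksS$ are fully faithful.
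\end{theorem}

\begin{proof}
By Definition \ref{def:left} and Lemma \ref{lem:fiberwise}, the four functors are the functors $\Fib_\C$ for our four choices of $\C$. Lemma \ref{lem:classify} and Theorem \ref{the:general} now give everything except the last claim. A bisimplex of $\ksS$ lies in $\kSeg$, or in $\kCSS$, exactly when all its vertices do. So the inclusions induce isomorphisms on mapping spaces.
\end{proof}

\section{The Universal Fibrations}\label{sec:universal}
Let $\U_*\to\U$ be classified by the identity. By naturality, the bijection of Lemma \ref{lem:classify} is given by pulling back $\U_*$. We finish by showing that Proposition \ref{prop:key} also identifies this fibration.

For $\U=\kS$ put $V=\U_*$ and $G=\Delta[0]$. In the other three cases fix $k\geq0$, let $V$ be the level $k$ of $\U_*$, and let $G=F[k]$, which is a complete Segal space. In all cases $V\to\U$ is a left fibration of simplicial spaces, $G\in\C$, and $V(\rho K)=\Map(G,K)$.

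\begin{proposition}\label{prop:initial}
The vertex $v=\id_G\in V(\rho G)$ is initial in $V$, meaning that all mapping spaces $\Map_V(v,v')$ are contractible.
\end{proposition}

\begin{proof}
Let $D\subseteq V_1$ be the space of edges with source $v$. The target map $D\to V_0$ is a Kan fibration with fibers $\Map_V(v,v')$, so we must show that it is a weak equivalence. By (F2) and Lemma \ref{lem:objects}, it suffices to check this over each vertex $\rho K$ of $\U_0$, where we obtain a map $D_K\to\Map(G,K)$.

The projection $D_K\to\U(G,K)$ is a pullback of $V_1\to\U_1\times_{\U_0}V_0$, hence a trivial fibration. The map $L\subseteq P\to\U_*$ gives a map $\Map(G,K)\to D_K$, $f\mapsto(f;v)$. It lifts $\rho$, so it is a weak equivalence by Proposition \ref{prop:key}. Its composite with the target map is the identity of $\Map(G,K)$, and the result follows.
\end{proof}

\begin{remark}
A left fibration over a Segal space $W$ with an initial object over $x$ is equivalent to $W_{x/}\to W$ \cite[Theorem 3.55]{RasY}, and representability of a Reedy left fibration can be checked level by level \cite[Lemma 4.1]{RasR}. Proposition \ref{prop:initial} thus says that the universal left fibration is represented by the point, and the other three universal fibrations by the cosimplicial object $F[\bullet]$. This recovers \cite[Theorems 5.5 and 5.10, Corollary 5.11]{Ras}.
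\end{remark}

\begin{thebibliography}{CCHM18}

\bibitem[CRS26]{CRS} E.~Cavallo, E.~Riehl and C.~Sattler, {\it Directed univalence for simplicial objects in an $\infty$-topos}, arXiv:2607.02420, 2026.

\bibitem[Cis19]{Cis} D.-C.~Cisinski, {\it Higher categories and homotopical algebra}, Cambridge University Press, 2019.

\bibitem[CN22]{CN} D.-C.~Cisinski and H.~K.~Nguyen, {\it The universal coCartesian fibration}, arXiv:2210.08945, 2022.

\bibitem[CCHM18]{CCHM} C.~Cohen, T.~Coquand, S.~Huber and A.~M\"ortberg, {\it Cubical type theory: a constructive interpretation of the univalence axiom}, TYPES 2015, LIPIcs 69, 2018.

\bibitem[DI04]{DI} D.~Dugger and D.~C.~Isaksen, {\it Weak equivalences of simplicial presheaves}, Contemp. Math. 346 (2004), 97--113.

\bibitem[GWB26]{GWB} D.~Gratzer, J.~Weinberger and U.~Buchholtz, {\it The $\infty$-category of $\infty$-categories in simplicial type theory}, arXiv:2602.02218, 2026.

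\bibitem[HM15]{HM} G.~Heuts and I.~Moerdijk, {\it Left fibrations and homotopy colimits}, Math. Z. 279 (2015), 723--744.

\bibitem[Hir03]{Hir} P.~S.~Hirschhorn, {\it Model categories and their localizations}, American Mathematical Society, 2003.

\bibitem[HS97]{HS} M.~Hofmann and T.~Streicher, {\it Lifting Grothendieck universes}, unpublished note, 1997.

\bibitem[KL21]{KL} K.~Kapulkin and P.~L.~Lumsdaine, {\it The simplicial model of univalent foundations (after Voevodsky)}, J. Eur. Math. Soc. 23 (2021), 2071--2126.

\bibitem[KV14]{KV} D.~Kazhdan and Y.~Varshavsky, {\it Yoneda lemma for complete Segal spaces}, Funct. Anal. Appl. 48 (2014), 81--106.

\bibitem[Lur09]{Lur} J.~Lurie, {\it Higher topos theory}, Princeton University Press, 2009.

\bibitem[Ras17a]{RasY} N.~Rasekh, {\it Yoneda lemma for simplicial spaces}, arXiv:1711.03160. Numbering as quoted in \cite{Ras}.

\bibitem[Ras17b]{RasR} N.~Rasekh, {\it Cartesian fibrations and representability}, arXiv:1711.03670. Numbering as quoted in \cite{Ras}.

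\bibitem[Ras18]{Ras} N.~Rasekh, {\it A model for the higher category of higher categories}, arXiv:1805.03816, version dated February 2022.

\bibitem[Ras23]{RasC} N.~Rasekh, {\it Cartesian fibrations of complete Segal spaces}, Higher Structures 7 (2023), 40--73.

\bibitem[Rez01]{Rez} C.~Rezk, {\it A model for the homotopy theory of homotopy theory}, Trans. Amer. Math. Soc. 353 (2001), 973--1007.

\bibitem[Rez10]{RezC} C.~Rezk, {\it A Cartesian presentation of weak $n$-categories}, Geom. Topol. 14 (2010), 521--571.

\bibitem[Sat17]{Sat} C.~Sattler, {\it The equivalence extension property and model structures}, arXiv:1704.06911, 2017.

\bibitem[SW26]{SW} C.~Sattler and D.~W\"arn, {\it A synthetic construction of universal cocartesian fibrations}, arXiv:2603.28688, 2026.

\bibitem[Shu15]{Shu} M.~Shulman, {\it The univalence axiom for elegant Reedy presheaves}, Homology Homotopy Appl. 17 (2015), no.~2; arXiv:1307.6248.

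\bibitem[WL20]{WL} M.~Z.~Weaver and D.~R.~Licata, {\it A constructive model of directed univalence in bicubical sets}, Proceedings of LICS 2020.

\end{thebibliography}

\end{document}
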